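\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\ex}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Isometries on spaces of Lipschitz maps]
{Isometries on spaces of Lipschitz maps with values in an arbitrary Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the surjective isometries between the spaces $\Lip(X,E)$ with the sum norm $\|\cdot\|_\infty+L(\cdot)$, for arbitrary metric spaces $X$ and arbitrary real or complex Banach spaces $E$. Apart from two degenerate cases, a surjective linear isometry preserves each of the two terms of the norm. For compact $X$, the group of linear isometries is the semidirect product of $C(K_E,\Iso(X))$ and the group of linear isometries of $E$, where $K_E$ is the spectrum of the centralizer of $E$. In particular we remove from a theorem of Oi both the assumption that the isometry is unital and the assumption that $E$ is a $C^*$-algebra with trivial center. This answers her two questions.
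\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $(X,d)$ be a nonempty metric space and let $E\neq\{0\}$ be a real or complex Banach space. We write $\Lip(X,E)$ for the space of bounded maps $F:X\to E$ whose Lipschitz constant
\[
L(F)=\sup_{x\neq y}\frac{\|F(x)-F(y)\|}{d(x,y)}
\]
is finite. It is a Banach space under the sum norm
\[
\|F\|_L=\|F\|_\infty+L(F),
\]
which is the norm meant unless another is named. Replacing $X$ by its completion does not change this space.

\subsection{Surjective linear isometries}
By the Mazur--Ulam theorem, a surjective isometry between normed spaces is a translate of a real linear one. We therefore consider only linear isometries, and \emph{linear} means real linear unless we say otherwise.

The isometries for the sum norm were found by Rao and Roy \cite{RR} for $\Lip([0,1],\C)$. The case of $\Lip(X,\C)$ with $X$ compact was stated by Jarosz and Pathak \cite{JP} and confirmed by Hatori and Oi \cite{HO1}; see \cite{HO2} for real linear isometries of this space. The paper \cite{HO1} treats, more generally, all surjective complex linear isometries when the values lie in a unital commutative $C^*$-algebra. For noncommutative values, Oi settled the case of unital isometries and matrix algebras in \cite{Oi1}, and then proved the following theorem.

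\begin{theorem}[Oi \cite{Oi2}]\label{oi}
For $i=1,2$, let $X_i$ be a compact metric space and $\ma_i$ a unital $C^*$-algebra with trivial center. The surjective complex linear isometries $U:\Lip(X_1,\ma_1)\to\Lip(X_2,\ma_2)$ with $U(1)=1$ are exactly the maps $UF(y)=\psi(F(\varphi(y)))$, where $\psi:\ma_1\to\ma_2$ is a unital surjective complex linear isometry and $\varphi:X_2\to X_1$ is a surjective isometry.
\end{theorem}

The last section of \cite{Oi2} asks what happens for general unital $C^*$-algebras, and what happens without the condition $U(1)=1$. We answer both questions, and we do so for all Banach spaces. Related work includes \cite{Oi3}, on Jordan $*$-homomorphisms of $\Lip(X,\ma)$, and \cite{AD,BFJ,MS}, on the norm $\max\{\|\cdot\|_\infty,L(\cdot)\}$ under geometric conditions on $E$.

Call a pair $(X,E)$ \emph{degenerate} if $X$ is a single point, or if $X$ has two points and $\dim_\R E=1$. These cases have to be excluded (Example \ref{deg}). Our first theorem is the key to the others.

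\begin{theorem}\label{split}
Let $(X_1,E_1)$ and $(X_2,E_2)$ be nondegenerate. Every surjective linear isometry $U:\Lip(X_1,E_1)\to\Lip(X_2,E_2)$ satisfies
\[
\|UF\|_\infty=\|F\|_\infty,\qquad L(UF)=L(F),\qquad F\in\Lip(X_1,E_1).
\]
In particular, $U$ maps the constant maps onto the constant maps.
\end{theorem}

A theorem of Jarosz \cite{Ja}, which is used in \cite{HO1}, gives preservation of the supremum norm for unital complex linear isometries of commutative function algebras. Our proof is different. It shows by elementary convexity that $\|\cdot\|_\infty$ can be recovered from the ways of writing $\|\cdot\|_L$ as a sum of two seminorms. No description of the extreme points of the dual ball for $\|\cdot\|_L$ is needed.

To describe the isometries we use the centralizer, as is done for $C(K,E)$ in Behrends' book \cite{Be}. Let $\ex(E)$ be the set of extreme points of the closed unit ball of the real dual of $E$, with the weak$^*$ topology. The (real) \emph{centralizer} $Z(E)$ consists of the bounded linear operators $T$ on $E$ such that every $\xi\in\ex(E)$ is an eigenvector of $T^*$. There are a compact Hausdorff space $K_E$, an isometric algebra isomorphism $T\mapsto\widehat T$ of $Z(E)$ onto $C_\R(K_E)$, and a continuous map $\kappa:\ex(E)\to K_E$ with dense range, such that
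\begin{equation}\label{cent}
\xi(Te)=\widehat T(\kappa(\xi))\,\xi(e),\qquad T\in Z(E),\ \xi\in\ex(E),\ e\in E.
\end{equation}

Let $\Iso(X_2,X_1)$ be the set of surjective isometries from $X_2$ onto $X_1$, with the topology of pointwise convergence. Suppose that $X_1$ and $X_2$ are compact and that $\varphi:K_E\to\Iso(X_2,X_1)$, $k\mapsto\varphi_k$, is continuous. We shall see in Lemma \ref{exist} that
\begin{equation}\label{cphi}
\xi\bigl(C_\varphi F(y)\bigr)=\xi\bigl(F(\varphi_{\kappa(\xi)}(y))\bigr),\qquad \xi\in\ex(E),\ y\in X_2,
\end{equation}
defines an operator $C_\varphi:\Lip(X_1,E)\to\Lip(X_2,E)$. If $\varphi$ is constant, this is an ordinary composition operator.

\begin{theorem}\label{compact}
Let $(X_1,E_1)$ and $(X_2,E_2)$ be nondegenerate, with $X_1$ and $X_2$ compact. A map $U:\Lip(X_1,E_1)\to\Lip(X_2,E_2)$ is a surjective linear isometry if and only if there are a surjective linear isometry $V:E_1\to E_2$ and a continuous map $\varphi:K_{E_1}\to\Iso(X_2,X_1)$ such that
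\[
UF(y)=V\bigl(C_\varphi F(y)\bigr),\qquad F\in\Lip(X_1,E_1),\ y\in X_2.
\]
The pair $(V,\varphi)$ is unique. If $E_1$ and $E_2$ are complex, then $U$ is complex linear if and only if $V$ is.
\end{theorem}

For $C^*$-algebras no case needs to be excluded.

\begin{cor}\label{cstar}
For $i=1,2$, let $X_i$ be a compact metric space and $\ma_i$ a unital $C^*$-algebra. Let $K$ be the maximal ideal space of the center of $\ma_1$. The surjective complex linear isometries $U:\Lip(X_1,\ma_1)\to\Lip(X_2,\ma_2)$ are exactly the maps
\[
UF(y)=u\,J\bigl(C_\varphi F(y)\bigr),
\]
where $u\in\ma_2$ is unitary, $J:\ma_1\to\ma_2$ is a Jordan $*$-isomorphism, and $\varphi:K\to\Iso(X_2,X_1)$ is continuous. Here $C_\varphi$ is determined by
\[
\pi\bigl(C_\varphi F(y)\bigr)=\pi\bigl(F(\varphi_k(y))\bigr)
\]
for every irreducible representation $\pi$ of $\ma_1$, where $k\in K$ is the character by which $\pi$ acts on the center.
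\end{cor}

Theorem \ref{oi} is the case in which $K$ is a point and $u=1$. When $\ma_1$ is commutative we recover the form found in \cite{HO1}.

Compactness can also be dropped, provided that we allow partially defined isometries. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{theorem}\label{complete}
Let $(X_1,E_1)$ and $(X_2,E_2)$ be nondegenerate, with $X_1$ and $X_2$ complete. A linear bijection $U:\Lip(X_1,E_1)\to\Lip(X_2,E_2)$ is an isometry if and only if there are a surjective linear isometry $V:E_1\to E_2$ and, for each $\xi\in\ex(E_1)$, an isometry $\varphi_\xi$ from a (possibly empty) subset of $X_2$ onto a subset of $X_1$, such that
\begin{itemize}
\item[(a)] $\xi\bigl(V^{-1}(UF(y))\bigr)=\xi\bigl(F(\varphi_\xi(y))\bigr)$ for all $\xi$, all $F$ and all $y\in\dom\varphi_\xi$;
\item[(b)] for all $x\in X_1$ and $y\in X_2$, the sets $\{\xi: x\in\ran\varphi_\xi\}$ and $\{\xi:y\in\dom\varphi_\xi\}$ are residual in $\ex(E_1)$.
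\end{itemize}
For such a $U$ the following hold.
\begin{itemize}
\item[(i)] If $Z(E_1)=\R I$, then $UF(y)=V(F(\varphi(y)))$ for a single $\varphi\in\Iso(X_2,X_1)$.
\item[(ii)] If $X_1$ and $X_2$ are separable, then one can take $\varphi_\xi\in\Iso(X_2,X_1)$ for a residual set of $\xi$. In particular, $X_1$ and $X_2$ are isometric.
\item[(iii)] If $E_1$ and $E_2$ are complex, then $U$ is complex linear if and only if $V$ is.
\end{itemize}
\end{theorem}

The hypotheses in (i) and (ii) cannot be removed (Examples \ref{circle} and \ref{collapse}).

In Section \ref{s2} we prove Theorem \ref{split}. Section \ref{s3} deals with isometries that fix every constant map. The remaining results are proved in Section \ref{s4}, and Section \ref{s5} contains the examples.

\subsection{Hermitian operators}
A bounded complex linear operator $T$ on a complex Banach space is hermitian if and only if $e^{itT}$ is an isometry for every real $t$ \cite[Theorem 5.2.6]{FJ}. For compact $X$, the hermitian operators on $\Lip(X,\C)$ were found in \cite{BJJV} and those on $\Lip(X,E)$ in \cite{Oi2}, where they are the main tool for Theorem \ref{oi}. We go in the opposite direction and obtain that description for every metric space.

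\begin{cor}\label{herm}
Let $X$ be a metric space and $E$ a complex Banach space. An operator $T$ on $\Lip(X,E)$ is hermitian if and only if there is a hermitian operator $\phi$ on $E$ with $TF=\phi\circ F$ for all $F$.
\end{cor}

\subsection{Notations and Remarks}
We write $\Lip(X)=\Lip(X,\R)$ and $(f\otimes e)(x)=f(x)e$. A vector $e\in E$ is identified with the constant map $1\otimes e$.

By the Krein--Milman theorem, $\|e\|=\sup_{\xi\in D}\xi(e)$ for every dense subset $D$ of $\ex(E)$. Hence the eigenvalues of the adjoints embed $Z(E)$ isometrically as a closed unital subalgebra of $\ell^\infty_\R(\ex(E))$. This is the source of $K_E$, $\kappa$ and \eqref{cent}; see \cite{Be} or \cite[Section I.3]{HWW}.

Suppose that $E$ is complex and $\xi\in\ex(E)$. The functionals $\xi_\theta(e)=\xi(e^{i\theta}e)$ belong to $\ex(E)$, and their real multiples fill a plane. For $T\in Z(E)$, every nonzero vector of this plane is an eigenvector of $T^*$, so the eigenvalues agree. Thus
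\begin{equation}\label{rot}
\kappa(\xi_\theta)=\kappa(\xi),\qquad \theta\in\R,
\end{equation}
and $T$ is complex linear. So $Z(E)$ is the self-adjoint part of the usual complex centralizer. For a unital $C^*$-algebra it consists of the multiplications by self-adjoint central elements \cite[Sections I.3 and V.4]{HWW}.

We use two results of Choquet on the extreme points of a compact convex set \cite[Proposition 25.13 and Theorem 27.9]{Ch}. In our setting they say that the sets $\{\xi\in\ex(E):\xi(e)>\alpha\}$, with $\|e\|=1$ and $\alpha<1$, form a base for the topology of $\ex(E)$, and that $\ex(E)$ is a Baire space. In particular, residual subsets of $\ex(E)$ are dense.

\section{A characterization of the supremum norm on $\Lip(X,E)$}\label{s2}

In this section $(X,E)$ is nondegenerate, $W=\Lip(X,E)$, and $p(F)=\|F\|_\infty$. Our aim is the following statement.

\begin{prop}\label{summand}
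Let $q,r_1,r_2$ be seminorms on $W$. Suppose that $q$ vanishes on the constant maps and that $p+q=r_1+r_2$. Then there is $\lambda\in[0,1]$ such that
\[
r_1\ge\lambda p,\qquad r_2\ge(1-\lambda)p.
\]
\end{prop}

\begin{lemma}\label{tele}
Let $a,b:E\to\R$, with $b$ continuous, and let $J$ be a closed segment in $E$. If
\[
a(z+h)-a(z)\ge b(z)-b(z-h),\qquad z\in J,\ h\in E,
\]
then $a-b$ is constant on $J$.
\end{lemma}

\begin{proof}
Let $z_0,z_1\in J$ and $h=(z_1-z_0)/n$. Summing over $z=z_0+jh$, $0\le j<n$, gives
\[
a(z_1)-a(z_0)\ge b(z_1-h)-b(z_0-h).
\]
Let $n\to\infty$, and then interchange $z_0$ and $z_1$.
\end{proof}

\begin{lemma}\label{translate}
Under the hypotheses of Proposition \ref{summand}, there is $\lambda\in[0,1]$ such that $r_1-\lambda p$ is unchanged when a constant map is added to its argument.
\end{lemma}

\begin{proof}
Write $r=r_1$ and $N=p+q$. Let $F\in W$, $x\in X$ and $u=F(x)$. Since $N-r$ is subadditive, $q(F+u)=q(F)$, and $p(F+u)\ge2\|u\|$, we have
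\[
r(F)+r(u)-r(F+u)\le N(F)+N(u)-N(F+u)\le p(F)-\|u\|.
\]
Also $r(F+u)\le r(F+h)+r(u-h)$ for $h\in E$. Therefore
\begin{equation}\label{basic}
r(F+h)-r(F)\ge r(F(x))-r(F(x)-h)-\bigl(p(F)-\|F(x)\|\bigr).
\end{equation}
Note that $r(e)\le\|e\|$ for $e\in E$.

\medskip
\noindent\textbf{Step 1.} \emph{There is $\lambda\in[0,1]$ with $r(e)=\lambda\|e\|$ for all $e\in E$.}

Fix $0\ne v\in E$ and a function $g\in\Lip(X)$ with $-1\le g\le1$ that takes both values $\pm1$. Put
\begin{gather*}
a(z)=r(g\otimes v+z),\qquad b(z)=r(z+v),\\
D=\{z\in E:\|z+v\|\ge\|z-v\|\}.
\end{gather*}
If $z\in D$, then by convexity of the norm the map $g\otimes v+z$ attains its supremum norm at a point where $g=1$. Its value there is $z+v$. So \eqref{basic} and Lemma \ref{tele} show that $a-b$ is constant on every segment contained in $D$.

We claim that each $z\in D$ is joined to $0$ within $D$ by the path
\[
z\ \longrightarrow\ z+tv\ \longrightarrow\ tv\ \longrightarrow\ 0,
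\]
provided that $t>1+2\|z\|/\|v\|$. By convexity, $\|z+(s+1)v\|-\|z+(s-1)v\|$ is nondecreasing in $s$, so the first segment lies in $D$. The same applies to the third. For $0\le\theta\le1$ we have $\|\theta z+(t-1)v\|\ge\|\theta z\|$. Convexity then gives $\|\theta z+(t+1)v\|\ge\|\theta z+(t-1)v\|$, so the second segment lies in $D$ as well. It follows that
\[
a(z)-r(z+v)=a(0)-r(v)\qquad\text{if }\|z+v\|\ge\|z-v\|.
\]
Replacing $(g,v)$ by $(-g,-v)$ does not change $a$. Hence
\[
a(z)-r(z-v)=a(0)-r(v)\qquad\text{if }\|z-v\|\ge\|z+v\|.
\]
Thus $r(z+v)=r(z-v)$ whenever $\|z+v\|=\|z-v\|$. Any two distinct vectors can be written as $z\pm v$, so $r$ is constant on the unit sphere of $E$.

\medskip
\noindent\textbf{Step 2.} \emph{We have $r(F+e)-\lambda p(F+e)=r(F)-\lambda p(F)$ for $F\in W$ and $e\in E$.}

By Step 1 and \eqref{basic},
\[
r(F+h)-r(F)\ge\lambda\bigl(\|F(x)\|-p(F-h)\bigr)-\bigl(p(F)-\|F(x)\|\bigr).
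\]
Taking the supremum over $x\in X$, we obtain
\[
r(F+h)-r(F)\ge\lambda\bigl(p(F)-p(F-h)\bigr),\qquad F\in W,\ h\in E.
\]
Now apply Lemma \ref{tele} to $a(z)=r(F+z)$ and $b(z)=\lambda p(F+z)$.
\end{proof}

\begin{lemma}\label{minimal}
Let $s$ be a seminorm on $W$ such that $\beta=s-p$ satisfies $\beta(F+e)=\beta(F)$ for all $F\in W$ and $e\in E$. Then $\beta\ge0$.
\end{lemma}

\begin{proof}
Note that $\beta(tF)=|t|\beta(F)$ for real $t$.

\medskip
\noindent\textbf{Case 1.} \emph{$X$ has at least three points.}

Choose distinct points $x_1,x_2,x_3$, a number $\rho>0$ smaller than half of each of their mutual distances, and a unit vector $v\in E$. Put
\[
g_j=\max\{1-d(\cdot,x_j)/\rho,\,0\},\qquad G_j=g_j\otimes v.
\]
We first show that, for each $F\in W$, the inequality
\begin{equation}\label{subadd}
\beta(G_j+F)\le\beta(G_j)+\beta(F)
\end{equation}
fails for at most one $j$. The function $\Phi(M)=p(F-Mv)-M$ is nonincreasing and bounded below on $[0,\infty)$. We have $p(G_j-v)=1$. Applying the triangle inequality for $s$ to $G_j-v$ and $F-Mv$ gives
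\[
\beta(G_j+F)-\beta(G_j)-\beta(F)\le1+p(F-Mv)-p\bigl(G_j+F-(M+1)v\bigr).
\]
Let $i\ne j$. At each point of $X$ one of $G_i,G_j$ vanishes. Hence
\[
\max\{p(G_i+H),\,p(G_j+H)\}\ge p(H),\qquad H\in W.
\]
Taking $H=F-(M+1)v$, we get
\[
\min_{l\in\{i,j\}}\bigl(\beta(G_l+F)-\beta(G_l)-\beta(F)\bigr)\le\Phi(M)-\Phi(M+1).
\]
The right side tends to $0$ as $M\to\infty$. So \eqref{subadd} holds for $i$ or for $j$, as claimed.

Now fix $F\in W$ and put $F_j=F-F(x_j)$. With $c=\max\{\rho L(F),2p(F)\}$ we have $\|F_j(x)\|\le c(1-g_j(x))$ for all $x$. Choose $t>0$ with $tc\le1$. Then $p(G_j\pm tF_j)=1=p(G_j)$, so the convexity of $s$ gives
\[
2\beta(G_j)\le\beta(G_j+tF)+\beta(G_j-tF),\qquad j=1,2,3.
\]
For at least one $j$, \eqref{subadd} holds for both $tF$ and $-tF$. For this $j$ the right side is at most $2\beta(G_j)+2t\beta(F)$. Hence $\beta(F)\ge0$.

\medskip
\noindent\textbf{Case 2.} \emph{$X$ has two points and $\dim_\R E\ge2$.}

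Identify $W$ with $E\times E$. Then $\beta((a,b))=\gamma(a-b)$, where $\gamma(w)=\beta((w,0))$. It is enough to show that $\gamma\ge0$ on each two-dimensional real subspace $P$ of $E$.

Suppose that the norm of $P$ is differentiable at $c\in P$, with derivative $\ell$. For $w\in P$,
\[
\lim_{M\to\infty}\Bigl(s\bigl((w+Mc,Mc)\bigr)-M\|c\|\Bigr)=\gamma(w)+\max\{\ell(w),0\}.
\]
The left side is convex in $w$. So $\gamma$ is convex on each of the half-planes $\{\ell>0\}$ and $\{\ell<0\}$.

The points of differentiability are dense in $P$. If all their derivatives were proportional to one of them, say $\ell$, then $\|\cdot\|=|\ell|$ on $P$, which is impossible. So there are two linearly independent derivatives, and the four corresponding open half-planes cover $P\setminus\{0\}$. Hence $\gamma$ is locally convex, and therefore convex, on every line in $P$ that misses $0$. For linearly independent $w,w'\in P$ and $\varepsilon>0$ this gives
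\[
2\gamma(\varepsilon w')\le\gamma(\varepsilon w'+w)+\gamma(\varepsilon w'-w).
\]
As a difference of seminorms, $\gamma$ is continuous on $P$. Letting $\varepsilon\to0$ we obtain $\gamma(w)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{summand}]
Take $\lambda$ from Lemma \ref{translate}. Both $r_1-\lambda p$ and $r_2-(1-\lambda)p=q-(r_1-\lambda p)$ are unchanged by adding constants. If $\lambda>0$, apply Lemma \ref{minimal} to $r_1/\lambda$. If $\lambda<1$, apply it to $r_2/(1-\lambda)$. In the remaining cases the required inequality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Apply Proposition \ref{summand} on $\Lip(X_1,E_1)$ with
\[
q=L,\qquad r_1(F)=\|UF\|_\infty,\qquad r_2(F)=L(UF).
\]
The seminorm $r_2$ vanishes at the preimage of a nonzero constant map, so $\lambda=1$. Thus $\|UF\|_\infty\ge\|F\|_\infty$ for all $F$. The same argument for $U^{-1}$ gives equality, and then $L(UF)=L(F)$.
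\end{proof}

\section{Isometries that fix the constant maps}\label{s3}

We write $\ex=\ex(E)$. We need two standard facts about the supremum norm, and we include proofs because $X$ need not be compact. The test function in the first proof is the one used in \cite[Section 2]{Oi2}.

\begin{lemma}\label{ext}
Let $B$ be the closed unit ball of the real dual of $(\Lip(X,E),\|\cdot\|_\infty)$.
\begin{itemize}
\item[(1)] For $x\in X$ and $\xi\in\ex$, the functional $F\mapsto\xi(F(x))$ is an extreme point of $B$.
\item[(2)] If $\omega$ is an extreme point of $B$, there is a positive, unital, multiplicative linear functional $\chi$ on $\Lip(X)$ such that $\omega(fF)=\chi(f)\omega(F)$ for all $f\in\Lip(X)$ and $F\in\Lip(X,E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that the functional equals $(\omega_1+\omega_2)/2$ with $\omega_1,\omega_2\in B$. As $\xi$ is extreme, both $\omega_j$ agree with $\xi$ on the constants. Let $F(x)=0$ and $\|F\|_\infty\le1$, and put $g=1-\|F(\cdot)\|$. For a unit vector $e$ we have $\|g\otimes e\pm F\|_\infty\le1$, so $|\omega_j(F)|\le1-\omega_j(g\otimes e)$. Adding these inequalities gives
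\[
|\omega_1(F)|+|\omega_2(F)|\le2-2\xi(e).
\]
Since $\|\xi\|=1$, it follows that $\omega_1(F)=\omega_2(F)=0$. Hence $\omega_1=\omega_2$.

(2) Let $0\le f\le1$, and put $\omega_1(F)=\omega(fF)$ and $\omega_2(F)=\omega((1-f)F)$. Since
\[
\|fF+(1-f)G\|_\infty\le\max\{\|F\|_\infty,\|G\|_\infty\},
\]
we have $\|\omega_1\|+\|\omega_2\|\le1$. As $\omega=\omega_1+\omega_2$ is extreme, $\omega_1=\|\omega_1\|\omega$. Such functions $f$ span $\Lip(X)$. So $\chi$ exists, and its properties follow from the defining identity.
\end{proof}

For the rest of this section, $X_1$ and $X_2$ are complete and
\[
S:\Lip(X_1,E)\to\Lip(X_2,E)
\]
is a linear bijection that preserves $\|\cdot\|_\infty$ and $L$ and satisfies $S(1\otimes e)=1\otimes e$ for all $e\in E$.

Let $\xi\in\ex$ and $y\in X_2$. By Lemma \ref{ext}(1), the functional $F\mapsto\xi(SF(y))$ is an extreme point of the dual ball for the supremum norm. Let $\chi_{\xi,y}$ be the functional on $\Lip(X_1)$ that Lemma \ref{ext}(2) associates with it. Then
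\begin{equation}\label{tensor}
\xi\bigl(S(f\otimes e)(y)\bigr)=\chi_{\xi,y}(f)\,\xi(e).
\end{equation}
Hence the operator $T_{f,y}:e\mapsto S(f\otimes e)(y)$ belongs to $Z(E)$, and
\begin{equation}\label{hat}
\chi_{\xi,y}(f)=\widehat{T_{f,y}}(\kappa(\xi)).
\end{equation}
In particular, $\chi_{\xi,y}(f)$ is continuous in $\xi$.

For $x\in X_1$ and $n\ge1$, put $g_{x,n}=\max\{1-nd(\cdot,x),0\}$. Evaluating the functional above at $g_{x,n}\cdot(F-F(x))$ gives
\begin{equation}\label{local}
\chi_{\xi,y}(g_{x,n})\,\bigl|\xi(SF(y))-\xi(F(x))\bigr|\le L(F)/n.
\end{equation}
Define
\[
R_\xi=\{(y,x)\in X_2\times X_1:\ \xi(SF(y))=\xi(F(x))\text{ for all }F\}.
\]
Replacing $S$ by $S^{-1}$ replaces $R_\xi$ by the inverse relation.

\begin{lemma}\label{graph}
The set $R_\xi$ is the graph of an isometry $\varphi_\xi$ from a closed subset of $X_2$ onto a closed subset of $X_1$. Moreover, $(y,x)\in R_\xi$ if and only if $\chi_{\xi,y}$ is evaluation at $x$. In particular, $\varphi_\xi$ depends only on $\kappa(\xi)$.
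\end{lemma}

\begin{proof}
For $x,x'$ in any metric space $X$,
\begin{equation}\label{dist}
d(x,x')=\sup\{|\xi(F(x))-\xi(F(x'))|:F\in\Lip(X,E),\ L(F)\le1\}.
\end{equation}
To see this, take $F=\min\{d(\cdot,x),d(x,x')\}\otimes e$ with $\|e\|=1$. Since $S$ is a bijection preserving $L$, we get $d(y,y')=d(x,x')$ whenever $(y,x)$ and $(y',x')$ lie in $R_\xi$. So $R_\xi$ is the graph of an isometry. This graph is closed and $X_1,X_2$ are complete, so the domain and the range are closed.

If $(y,x)\in R_\xi$, then \eqref{tensor} shows that $\chi_{\xi,y}$ is evaluation at $x$. The converse follows from \eqref{local} by letting $n\to\infty$. The last assertion follows from \eqref{hat}.
\end{proof}

\begin{prop}\label{generic}
For all $x\in X_1$ and $y\in X_2$, the sets $\{\xi:x\in\ran\varphi_\xi\}$ and $\{\xi:y\in\dom\varphi_\xi\}$ are residual in $\ex$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the first set. The sets
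\[
O_n=\{\xi\in\ex:\chi_{\xi,y'}(g_{x,n})>1/2\text{ for some }y'\in X_2\}
\]
are open. To see that they are dense, let $\|e\|=1$ and $1/2\le\alpha<1$. Since $\|S(g_{x,n}\otimes e)\|_\infty=1$, by \eqref{tensor} there are $y'\in X_2$ and $\xi\in\ex$ with
\[
\chi_{\xi,y'}(g_{x,n})\,\xi(e)>\alpha.
\]
The first factor lies in $[0,1]$ and the second is at most $1$. Hence $\xi(e)>\alpha$ and $\xi\in O_n$. By Choquet's description of the topology of $\ex$, the set $O_n$ is dense.

Let $\xi\in\bigcap_nO_n$. By \eqref{local} there are points $y_n\in X_2$ such that
\[
|\xi(SF(y_n))-\xi(F(x))|\le2L(F)/n,\qquad F\in\Lip(X_1,E).
\]
By \eqref{dist}, $d(y_n,y_m)\le2/n+2/m$. So $(y_n)$ converges to a point $y_\infty$, and $(y_\infty,x)\in R_\xi$.
\end{proof}

The next lemma is needed only for hermitian operators.

\begin{lemma}\label{near}
If $X_1=X_2$ and $\|S-I\|<1/2$, then $S=I$.
\end{lemma}

\begin{proof}
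Suppose that $(y,x)\in R_\xi$ and $\rho=d(x,y)>0$. Let $f=\min\{d(\cdot,x),1\}$, let $e$ be a unit vector with $\xi(e)>0$, and put $H=(S-I)(f\otimes e)$. Then
\[
\xi(H(y))=-\min\{\rho,1\}\,\xi(e),\qquad \xi(H(x))=\chi_{\xi,x}(f)\,\xi(e)\ge0.
\]
Therefore $\|H\|_L\ge\min\{\rho,1\}(1+1/\rho)\,\xi(e)\ge\xi(e)$. But $\|f\otimes e\|_L\le2$, and $\xi(e)$ can be taken arbitrarily close to $1$. This contradicts $\|S-I\|<1/2$. So each $\varphi_\xi$ is a restriction of the identity, and Proposition \ref{generic} gives $SF(y)=F(y)$ for all $F$ and $y$.
\end{proof}

\section{Proofs of Theorems \ref{compact} and \ref{complete} and of the corollaries}\label{s4}

Let $U$ be a surjective linear isometry as in either theorem. By Theorem \ref{split}, there is a surjective linear isometry $V:E_1\to E_2$ with $U(1\otimes e)=1\otimes Ve$. The operator
\begin{equation}\label{S}
SF=V^{-1}\circ(UF)
\end{equation}
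then satisfies the assumptions of Section \ref{s3}, with $E=E_1$.

\begin{proof}[Proof of Theorem \ref{complete}]
If $U$ is an isometry, then Lemma \ref{graph} and Proposition \ref{generic}, applied to \eqref{S}, give (a) and (b).

Conversely, assume (a) and (b). Given $y,y'\in X_2$, the functionals $\xi$ with $y,y'\in\dom\varphi_\xi$ form a residual, hence dense, subset of $\ex(E_1)$. Taking suprema over this set in (a), we obtain
\[
\|UF(y)\|\le\|F\|_\infty,\qquad\|UF(y)-UF(y')\|\le L(F)\,d(y,y').
\]
Thus $\|UF\|_L\le\|F\|_L$. The same argument with $x,x'\in\ran\varphi_\xi$ gives the reverse inequality.

For (i)--(iii) we use the maps $\varphi_\xi$ of Lemma \ref{graph}.

(i) Here $K_{E_1}$ is a point, so all the $\varphi_\xi$ equal one map $\varphi$. By (b), its domain is $X_2$ and its range is $X_1$. By (a), $SF=F\circ\varphi$.

(ii) By (b), for a residual set of $\xi$ the domain and the range of $\varphi_\xi$ contain given countable dense subsets of $X_2$ and $X_1$. Since the domain and the range are closed, $\varphi_\xi\in\Iso(X_2,X_1)$.

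(iii) It suffices to show that $S$ is always complex linear. Let $y\in\dom\varphi_\xi$, and put $\eta(e)=\xi(ie)$. By \eqref{rot} and Lemma \ref{graph}, $\varphi_\eta=\varphi_\xi$. Hence
\[
\xi(iSF(y))=\eta(SF(y))=\eta\bigl(F(\varphi_\xi(y))\bigr)=\xi\bigl(S(iF)(y)\bigr).
\]
For fixed $y$ such $\xi$ are dense, so $S(iF)=iSF$.
\end{proof}

When $X_1$ and $X_2$ are compact, $\Iso(X_2,X_1)$ is compact by the Arzel\`a--Ascoli theorem, pointwise convergence in it is uniform, and inversion is continuous.

\begin{lemma}\label{exist}
Let $X_1,X_2$ be compact and let $\varphi:K_E\to\Iso(X_2,X_1)$ be continuous. Then \eqref{cphi} defines a surjective linear isometry $C_\varphi$ from $\Lip(X_1,E)$ onto $\Lip(X_2,E)$.
\end{lemma}

\begin{proof}
Fix $y\in X_2$. For $f\in C_\R(X_1)$, let $T_f\in Z(E)$ be given by $\widehat{T_f}(k)=f(\varphi_k(y))$. If $F=\sum_{j=1}^nf_j\otimes e_j$, then by \eqref{cent} the vector $w=\sum_jT_{f_j}e_j$ satisfies
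\[
\xi(w)=\xi\bigl(F(\varphi_{\kappa(\xi)}(y))\bigr),\qquad\xi\in\ex(E).
\]
This identity determines $w$ and shows that $\|w\|\le\|F\|_\infty$. Maps $F$ of this form are uniformly dense in $C(X_1,E)$, by a partition of unity. Since $E$ is complete, such a vector $w$ exists for every continuous $F$. This defines $C_\varphi F(y)$.

By \eqref{cphi}, $\|C_\varphi F\|_\infty\le\|F\|_\infty$ and $L(C_\varphi F)\le L(F)$. The same holds for the operator associated with $k\mapsto\varphi_k^{-1}$, which by \eqref{cphi} is the inverse of $C_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Sufficiency follows from Lemma \ref{exist}. For necessity, let $S$ be as in \eqref{S}, with $E=E_1$.

Fix $y\in X_2$ and $k\in K_E$. By \eqref{hat} and the density of the range of $\kappa$, the functional $f\mapsto\widehat{T_{f,y}}(k)$ on $\Lip(X_1)$ is positive, unital and multiplicative. It extends to a character of $C_\R(X_1)$, so it is evaluation at a point $\varphi_k(y)\in X_1$. For every $f\in\Lip(X_1)$ the function $k\mapsto f(\varphi_k(y))=\widehat{T_{f,y}}(k)$ is continuous. Hence $k\mapsto\varphi_k(y)$ is continuous.

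By \eqref{hat} and Lemma \ref{graph}, $\varphi_\xi$ is defined on all of $X_2$ and equals $\varphi_{\kappa(\xi)}$. The same argument for $S^{-1}$ shows that $\varphi_\xi$ is onto $X_1$. Thus $\varphi_k\in\Iso(X_2,X_1)$ for a dense set of $k$. Since $\Iso(X_2,X_1)$ is compact, this holds for all $k$. By the definition of $R_\xi$ we have $S=C_\varphi$.

The action of $U$ on the constants determines $V$. Formula \eqref{cphi} determines $\varphi$ on the range of $\kappa$, and hence everywhere. The last assertion is Theorem \ref{complete}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cstar}]
We have $K_{\ma_1}=K$. For $F=f\otimes a$, the proof of Lemma \ref{exist} gives $C_\varphi F(y)=za$, where $z$ is the central element with Gelfand transform $k\mapsto f(\varphi_k(y))$. The formula involving $\pi$ follows for these $F$, and by uniform approximation for all $F$.

Kadison's theorem \cite{Ka} says that the surjective complex linear isometries from $\ma_1$ onto $\ma_2$ are the maps $a\mapsto uJ(a)$. This proves the corollary if both $X_i$ are singletons. Together with Theorem \ref{compact}, it proves the corollary if neither is.

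It remains to show that there is no surjective isometry $U$ if, say, $X_1$ is a singleton and $X_2$ is not. Suppose that there is one. Then $\ma_1\ne\C1$, and the norm of $\ma_1$ is the sum of $r_1(a)=\|Ua\|_\infty$ and $r_2(a)=L(Ua)$. The seminorm $r_2$ is neither zero nor a norm.

Let $w\in\ma_1$ be a nonscalar unitary, with spectrum $\sigma(w)$. Apply Proposition \ref{summand} on $\Lip(\sigma(w),\C)$, with $q=0$, to the seminorms $f\mapsto r_j(f(w))$. Both inequalities there must be equalities, so $r_j(w)=r_j(1)$. By continuity this holds for all unitaries. The closed unit ball of $\ma_1$ is the closed convex hull of the unitaries \cite{RD}, so $r_j\le r_j(1)\|\cdot\|$ for $j=1,2$. As $r_1+r_2=\|\cdot\|$, we get $r_2=r_2(1)\|\cdot\|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{herm}]
We may assume that $X$ is complete and has at least two points. If $\phi$ is hermitian, then the maps $F\mapsto e^{it\phi}\circ F$ are isometries, so $F\mapsto\phi\circ F$ is hermitian.

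Conversely, let $T$ be hermitian. By Theorem \ref{split}, each $e^{itT}$ leaves the constants invariant. So $T$ does too, and its restriction $\phi$ to $E$ is hermitian. The isometries $S_tF=e^{-it\phi}\circ(e^{itT}F)$ fix the constants, and $\|S_t-I\|\to0$ as $t\to0$. By Theorem \ref{split} and Lemma \ref{near}, $S_t=I$ for small $t$. Differentiating at $t=0$ gives $TF=\phi\circ F$.
\end{proof}

\section{Concluding comments and remarks}\label{s5}

For compact $X$ and nondegenerate $(X,E)$, Theorem \ref{compact} identifies the group of surjective linear isometries of $\Lip(X,E)$ with
\[
C\bigl(K_E,\Iso(X)\bigr)\rtimes\Iso_{\mathrm{lin}}(E).
\]
Here $\Iso(X)=\Iso(X,X)$, and $\Iso_{\mathrm{lin}}(E)$ is the group of surjective linear isometries of $E$. Indeed, $U\mapsto V$ is a split surjective homomorphism with kernel $\{C_\varphi\}$, and $C_\varphi C_\psi=C_{\psi\varphi}$.

The following examples show that the hypotheses of our theorems are needed.

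\begin{example}\label{deg}
If $X_1$ is a point, then $\Lip(X_1,E_1)=E_1$. This can be any Banach space, including $\Lip(X_2,E_2)$. If $X$ consists of two points at distance $\rho$, then the norm of $\Lip(X,\R)$ is
\[
\|(a,b)\|_L=\tfrac12|a+b|+\bigl(\tfrac12+\tfrac1\rho\bigr)|a-b|.
\]
So the space is $\R^2$ with the $\ell^1$ norm, whatever $\rho$ is. Four of its eight linear isometries do not preserve the constants. By counting dimensions, it is not isometric to $\Lip(X',E')$ for any nondegenerate pair $(X',E')$.
\end{example}

\begin{example}\label{circle}
Suppose that $Z(E)\ne\R I$, and let $X$ be the unit circle. Choose a nonconstant continuous function $h:K_E\to[0,1]$ and put $\varphi_k(y)=e^{ih(k)}y$. By the uniqueness in Theorem \ref{compact}, the isometry $C_\varphi$ is not of the form $F\mapsto V\circ F\circ\varphi_0$. Thus all isometries have the latter form for every compact $X$ with $(X,E)$ nondegenerate exactly when $Z(E)=\R I$.
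\end{example}

\begin{example}\label{collapse}
Let $X_1=\mathbb N$ and let $X_2$ be an uncountable set, both with the metric taking only the values $0$ and $1$. We show that $\Lip(X_1,E)$ and $\Lip(X_2,E)$ are isometric for a unital commutative $C^*$-algebra $E$. The construction uses the familiar collapsing Boolean algebra of set theory.

Let $\Omega$ be the space of injective maps $\omega:X_1\to X_2$, with the topology of pointwise convergence. Let $K$ be the Stone space of the complete Boolean algebra of regular open subsets of $\Omega$. Let $K_{x,y}\subset K$ be the clopen set corresponding to $\{\omega:\omega(x)=y\}$. If either index is fixed, these subsets of $\Omega$ are pairwise disjoint and have dense union. Hence the same is true of the sets $K_{x,y}$. Since $K$ is extremally disconnected, every bounded continuous function on a dense open subset of $K$ has a unique continuous extension to $K$ \cite[1H and 6M]{GJ}.

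Put $E=C(K)$. For $F\in\Lip(X_1,E)$, let $UF(y)\in E$ be the function that agrees with $F(x)$ on $K_{x,y}$ for every $x$. The same recipe with the two indices exchanged defines an inverse of $U$. On $K_{x,y}\cap K_{x',y'}$ we have
\[
UF(y)-UF(y')=F(x)-F(x'),
\]
and for fixed $y,y'$ these sets have dense union. Hence $U$ increases neither $L$ nor $\|\cdot\|_\infty$, and the same holds for $U^{-1}$. So $U$ is a unital surjective complex linear isometry, although there is no bijection between $X_1$ and $X_2$.
\end{example}

Finally, Theorem \ref{complete} characterizes the isometries among linear bijections. Unlike Theorem \ref{compact}, it does not assert that every family $(\varphi_\xi)$ comes from an operator, and this is false in general. For instance, take $X_1=X_2=\mathbb N$ as above and $E=c_0$ over $\R$. Assign the transposition $(1\ n)$ to the $n$th coordinate functional and to its negative. For the map $F$ that sends $m$ to the $m$th unit vector, condition (a) with $V=I$ would force $UF(1)=(1,1,\dots)\notin c_0$.

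\end{document}
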